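\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\mathsf s}
\newcommand{\lgate}{\mathsf g}
\newcommand{\lf}{\mathsf f}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\title{Infinitely many sinks at every parameter:\\ a short proof of Berger's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berger found open sets of $C^d$-families of $C^r$-maps in which a generic family has infinitely many sinks at every parameter of the unit cube. We give a short proof for all $r>d\ge0$ and $r=d\ge2$. It treats at once surface maps, local diffeomorphisms of the annulus, and diffeomorphisms in dimension at least $3$. No homoclinic tangency is unfolded: each sink, together with one of its eigenvectors, is produced by the contraction principle.
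\end{abstract}

\section*{}

A \emph{sink} is a periodic orbit all of whose multipliers have modulus less than $1$. It attracts an open set, so a map with infinitely many sinks cannot be described by finitely many statistics. Newhouse \cite{Ne74} showed that such maps are Baire generic in some open sets of diffeomorphisms. A generic set may still be negligible in measure. Following Kolmogorov, one therefore asks what happens at almost every parameter of a generic family. Pugh and Shub \cite{PS96} conjectured that in this sense there are typically finitely many attractors. Berger \cite{Be16} disproved the conjecture in finite regularity by the three theorems below, of which we give a new proof.

Throughout, $k\ge0$, $I=[-1,1]^k$, and
\[0\le d<r\le\infty\qquad\text{or}\qquad 2\le d=r<\infty .\]

\begin{theo}\label{A}
Let $M$ be a compact surface. Some nonempty open set $\hat U\subset C^d(\R^k,C^r(M,M))$ contains a residual subset of families $(f_a)_a$ such that $f_a$ has infinitely many sinks for every $a\in I$.
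\end{theo}

\begin{theo}\label{B}
The same holds in $C^d(\R^k,\Diff^r(M))$ for every compact manifold $M$ of dimension at least $3$.
\end{theo}

The third statement allows one to prescribe $f_0$. Let $\mathcal L^r$ be the space of $C^r$ local diffeomorphisms of the annulus $\A=\mathbb S^1\times[-1,1]$ into its interior.

\begin{theo}\label{C}
Some nonempty open set $\hat U\subset C^d(\R^k,\mathcal L^r)$ satisfies the conclusion of Theorem~\ref{A} and the following. The set $U=\{f_0:(f_a)_a\in\hat U\}$ is open. For $q\ge1$, let $\hat U_q$ consist of the families of $\hat U$ with at least $q$ sinks at every $a\in I\setminus(-1/q,1/q)^k$. Then $\hat U_q$ is open and dense in $\hat U$, and for every $f\in U$ its trace on the slice $\{(f_a)_a\in\hat U:f_0=f\}$ is open and dense in that slice.
\end{theo}

We prove the assertion on slices in all three settings, which also gives the Scholium of \cite{Be16}.

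The proof in \cite{Be16} introduces \emph{parablenders}, a version for families of the blenders of Bonatti and D\'iaz \cite{BD96}. They yield homoclinic tangencies whose unfolding is flat to order $d$. These tangencies are made persistent, and then turned into sinks by means of a parametric inclination lemma and an invariant line field. Diffeomorphisms are reached by lifting along a strong stable foliation, a step which, as noted there, leaves out $r=\infty$. Berger later gave a shorter proof \cite{Be17}, which is the closest to ours. It places a source in the region covered by the parablender, and it includes the case $d=r=1$, which we do not consider. It too goes through homoclinic tangencies on a surface, followed by a lift. Barrientos and Raibekas \cite{BR21} construct persistent tangencies directly for diffeomorphisms, when $0<d<r-1$.

Two recent works go in other directions. Berger and Biebler \cite{BB26} obtain infinitely many sinks at almost every parameter of a generic family with values in an open set of maps, including $C^\infty$ families on surfaces; see their introduction for further references. Mints and Turaev \cite{MT26} prove that, in sectionally dissipative Newhouse domains, a dense set of families has infinitely many sinks on an open set of parameters.

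Our proof needs no tangency of invariant manifolds, inclination lemma, normal form or invariant foliation. It is the same in every dimension, and it covers $r=\infty$ in Theorem~\ref{B}. Beyond calculus, the only result quoted is the disc theorem, which serves to place a local model in $M$.

Several ideas are borrowed. From \cite{Be16} we take the steering of jets by finitely many translations, the growth argument in Proposition~\ref{connection}, and the $2^k$ lattices of perturbations. Coupling a blender with a dissipative saddle goes back to \cite{DNP06}. Asking the parablender for a heteroclinic connection instead of a tangency is the idea of \cite{Be17}. Finding an orbit from data at both of its ends is Shilnikov's method \cite{Sh67}. The alternation of expansion and contraction in the appendix is in the spirit of \cite{BBD16}. As far as we know, the construction of the sinks in Section~\ref{sec:sinks} and the treatment of $r=d$ by Lemma~\ref{slow} are new.

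\section*{Plan of the proof}

\paragraph{Orbits with a given itinerary}
Section~\ref{sec:model} defines a model on finitely many strips. It is affine except on a few strips, the folds. For nearby families, one contraction gives all the orbits that we need, with bounds independent of their length.

\paragraph{A flat connection}
In Section~\ref{sec:blender} we fix a parameter $a_0$ and iterate the unstable curve of a dissipative saddle. It first crosses a strip called a gate. We choose the next strips so that its jet at $a_0$ stays bounded while heights are doubled. Then a translation of the gate, flat at $a_0$, makes the curve meet an orbit with this itinerary for all $a$ near $a_0$. When $r=d$ the top derivative needs one more estimate, proved in the appendix.

\paragraph{Sinks}
In Section~\ref{sec:sinks} we follow this itinerary for a long time, return to the saddle through a fold, and close the orbit at the gate. The point where the orbit crosses the fold is still free. We use it to prescribe one small multiplier. As areas are contracted, the others are small too.

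\paragraph{All parameters}
In Section~\ref{sec:proof} we cut off these perturbations on small cubes of parameters and add them up.

\section{Notation, the model and its orbits}\label{sec:model}

\paragraph{Notation}
A family is in $C^d(\R^k,C^r(M,M))$ if the derivatives $\partial_a^\alpha\partial_z^\beta f_a(z)$ with $|\alpha|\le d$ and $|\beta|\le r$ exist and are continuous. As in \cite{Be16}, the topology is that of uniform convergence of each of them. All our perturbations have compact support, so the compact-open or Whitney topology would do as well.

Let $n=\dim M$. We write $z=(x,v)=(x,y,w)\in\R\times\R\times\R^{n-2}$ and denote components by superscripts. If $n=2$, ignore $w$. Vectors and sequences carry the sup norm, and $\mathbf 1=(1,\dots,1)\in\R^{n-2}$.

\paragraph{The model}
By compactness, there is a finite set $\mathcal P\subset C_c^\infty(\R^k,\R)$ such that, for all $a_0\in I$ and all numbers $p_\alpha\in[-1,1]$, some $P\in\mathcal P$ satisfies
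\begin{equation}\label{net}
|\partial^\alpha P(a_0)-p_\alpha|<1/10\qquad\text{for all }|\alpha|\le d .
\end{equation}
Call the elements $i$ of $(\Z/2\Z)^k$ \emph{colours}. We use a finite alphabet with three kinds of letters:
\begin{itemize}
\item the \emph{steering} letters $\ell=(\mu_\ell,P_\ell)\in\{2,\frac12\}\times\mathcal P$, called \emph{expanding} when $\mu_\ell=2$ (the value $\frac12$ is used only if $r=d$);
\item the \emph{dissipative} letters: a saddle $\ls$, and a gate $\lgate_i$ for each colour;
\item a \emph{fold} $\lf_i$ for each colour.
\end{itemize}
Choose distinct numbers $\theta_\ell\in[-\frac1{20},\frac1{20}]$ and put $H=4+4\max_{\mathcal P}\sup|P|$. Take $\sigma\ge\max(100,H)$ so large that the \emph{strips}
\[B_\ell=[\theta_\ell-2/\sigma,\theta_\ell+2/\sigma]\times[-H,H]^{n-1}\]
are disjoint. They lie in $\{|x|\le\frac1{10}\}$. Put $\lambda=\sigma^{-3}$, and $(\mu_\ell,P_\ell)=(\lambda,0)$ for the dissipative letters. On $B_\ell$ define
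\begin{equation}\label{model}
F_a(z)=\begin{cases}
\big(\sigma(x-\theta_\ell),\ \mu_\ell\,(y-P_\ell(a)),\ \lambda w+\theta_\ell\mathbf 1\big)&\text{if $\ell$ is not a fold,}\\[2pt]
\big(\theta_\ls+(x-\theta_\ell)^2-2y,\ x-\theta_\ell,\ \lambda w+\theta_\ell\mathbf 1\big)&\text{if $\ell$ is a fold.}
\end{cases}
\end{equation}

Call a partial derivative \emph{controlled} if its order in $a$ is at most $d$ and its total order is at most $\min(r,d+2)$. Order zero is included. Except in Section~\ref{sec:proof}, we fix a family $f_a=F_a+e_a$ such that
\begin{equation}\label{hyp}
\begin{gathered}
e\text{ is $C^\infty$ in $(a,z)$ near }[-2,2]^k\times\textstyle\bigcup_\ell B_\ell,\\
\text{and on this set its controlled derivatives have norm less than }\eta .
\end{gathered}
\end{equation}
The constant $\eta>0$ is small and depends only on the model. In particular $f_a$ embeds each strip. \emph{Constants in $O(\cdot)$ depend only on the model}, not on $\eta$ or $f$.

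\paragraph{Orbits with a given itinerary}
We use the following form of the contraction principle.

\begin{lemm}\label{contraction}
In a Banach space, consider an equation $Z=LZ+b(p)+E(p,Z)$ with a parameter $p$. Suppose that the right side is smooth and preserves a closed convex set $\mathcal B$, that $L$ is linear with $\|L\|\le\frac12$, and that $\|\partial_ZE\|\le\frac14$ on $\mathcal B$. Then there is a unique solution $Z(p)\in\mathcal B$. It is smooth, and its derivatives are bounded in terms of those of $b$ and $E$ only. A derivative of $Z-(1-L)^{-1}b$ is $O(\eta)$ if the derivatives of $b$ and $E$ that enter it are respectively $O(1)$ and $O(\eta)$.
\end{lemm}

\begin{proof}
The right side is a contraction, and the implicit function theorem gives smoothness. Differentiating gives $(1-L-\partial_ZE)\,\partial^\alpha Z=\partial^\alpha b+R_\alpha$, where each term of $R_\alpha$ is a derivative of $E$ applied to lower derivatives of $Z$. The operator on the left has an inverse of norm at most $4$, so the bounds follow by induction. Finally, $Z-(1-L)^{-1}b=(1-L)^{-1}E(p,Z)$.
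\end{proof}

An orbit $(z_j)$ of $f_a$ \emph{follows} a word $(\ell_j)$ if $z_j\in B_{\ell_j}$ for each index of the word. If the word has a last letter $\ell_j$, we call $z_{j+1}=f_a(z_j)$ the \emph{end point} of the orbit.

\begin{prop}\label{orbits}
Fix a colour $i$ and an infinite word $\ell_1\ell_2\cdots$ of expanding letters. Let $|a|\le2$, $|\xi|\le1$, $\omega\in[-2,2]^{n-2}$, $|c|\le1/\sigma$ and $m\ge1$. Each of the following conditions determines exactly one orbit of $f_a$.
\begin{itemize}
\item[$(u)$] It follows $\cdots\ls\ls\lgate_i$, and $x=\xi$ at its end point. We denote this point by $(\xi,\gamma^u(a,\xi))$.
\item[$(s)$] It follows $\ell_1\ell_2\cdots$, and $w=\omega$ at its first point. We denote this point by $\Sigma(a,\omega)=(X(a,\omega),Y(a,\omega),\omega)$.
\item[$(m)$] It follows $\ell_1\cdots\ell_m\,\lf_i\,\ls^{m-1}\lgate_i$, with $w=\omega$ at the first point, $x=\theta_{\lf_i}+c$ in the fold, and $x=\xi$ at the end point.
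\end{itemize}
The points of these orbits are smooth functions of $(a,\xi,\omega,c)$. Their derivatives of each order have a bound depending only on $f$ and on the order. Their controlled derivatives are $O(1)$, and differ by $O(\eta)$ from those obtained for $F$. As $m\to\infty$, the first point and the end point of $(m)$ tend in $C^\infty$ to $\Sigma(a,\omega)$ and $(\xi,\gamma^u(a,\xi))$.
\end{prop}

\begin{proof}
Let $\ell$ be the letter at time $j$ and write $e$ for $e_a(z_j)$. The relation $z_{j+1}=f_a(z_j)$, with the condition in the fold, is equivalent to $w_{j+1}=\lambda w_j+\theta_\ell\mathbf 1+e^w$ and
\[
\begin{array}{lll}
\text{$\ell$ expanding:}& x_j=\theta_\ell+(x_{j+1}-e^x)/\sigma,& y_j=P_\ell(a)+(y_{j+1}-e^y)/2;\\[2pt]
\text{$\ell$ dissipative:}& x_j=\theta_\ell+(x_{j+1}-e^x)/\sigma,& y_{j+1}=\lambda y_j+e^y;\\[2pt]
\text{$\ell$ a fold:}& x_j=\theta_\ell+c,\quad y_{j+1}=c+e^y,& y_j=(\theta_\ls+c^2-x_{j+1}+e^x)/2 .
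\end{array}
\]
Add the boundary conditions involving $\omega$ and $\xi$. In each of the three cases, every coordinate of $Z=(z_j)$ then occurs exactly once on the left. The right side preserves the product of the strips, with the factor $[-1,1]\times[-H,H]^{n-1}$ for an end point, and it takes values in the interior of each strip. It has the form required by Lemma~\ref{contraction}, where $E$ collects the terms in $e$. Each coordinate of $E$ is one of finitely many smooth functions of $a$ and of a single $z_j$. Hence $E$ is smooth for the sup norm, with bounds independent of the word. The lemma gives everything but the last assertion.

By the Arzel\`a--Ascoli theorem, any subsequence of the orbits $(m)$ has a further subsequence along which, for each $j$, the $j$-th point converges in $C^\infty$. The limit satisfies $(s)$, so it is unique. Counting from the end gives $(u)$ in the same way.
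\end{proof}

For $F$, the function $\gamma^u$ is a constant of norm less than $\frac1{10}$, and $X,Y$ do not depend on $\omega$. So for $f$,
\begin{equation}\label{start}
\text{the controlled derivatives of $\gamma^u$ have norm at most $1$,}\qquad \partial_\omega(X,Y)=O(\eta).
\end{equation}

\section{A parablender and a flat connection}\label{sec:blender}

\subsection{Steering a curve}

Let $\ell$ be a steering letter, and let $\gamma\colon[-1,1]\to\R^{n-1}$ satisfy $|\gamma|,|\gamma'|\le2$. On $\{|x-\theta_\ell|\le2/\sigma\}$, the function $x\mapsto f_a^x(x,\gamma(x))$ is $O(\eta)$-close in $C^1$ to $\sigma(x-\theta_\ell)$. So it has an inverse $\psi$ defined on $[-1,1]$, and $f_a$ maps an arc of the graph of $\gamma$, interior to $B_\ell$, onto the graph of
\[\Gamma_\ell\gamma=f_a^v(\psi,\gamma\circ\psi).\]
If $\gamma$ depends smoothly on parameters, so does $\Gamma_\ell\gamma$.

Fix $a_0\in I$ and put $d'=\min(d,r-1)$. Call the derivative $\partial_a^\alpha\partial_x^l$ \emph{low} if $|\alpha|\le d'$ and $|\alpha|+l\le d'+1$. Low derivatives are controlled.

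\begin{defi}
A smooth family of curves $\gamma(a,x)$, defined for $a$ near $a_0$, is \emph{tame} if its low derivatives have norm at most $1$ on $\{a_0\}\times[-1,1]$. A function $P\in\mathcal P$ \emph{matches} $\gamma$ if it satisfies \eqref{net}, where $p_\alpha$ is the point of $[-1,1]$ nearest to $\partial_a^\alpha\gamma^y(a_0,0)$.
\end{defi}

\begin{lemm}\label{tame}
If $\gamma$ is tame and $P$ matches $\gamma$, then $\Gamma_\ell\gamma$ is tame for $\ell=(\mu,P)$ and either value of $\mu$.
\end{lemm}

\begin{proof}
We work at $a=a_0$. By the chain rule, the low derivatives of $\psi$ and $\Gamma_\ell\gamma$ involve only low derivatives of $\gamma$ and controlled derivatives of $f$. Thus the low derivatives of $\psi-\theta_\ell-x/\sigma$ are $O(\eta)$, and those of $\Gamma_\ell\gamma$ are
\begin{equation}\label{chain}
\partial_a^\alpha\partial_x^l(\Gamma_\ell\gamma)=\sigma^{-l}\Big[\partial_a^\alpha\partial_x^l\big(\mu(\gamma^y-P),\ \lambda\gamma^w+\theta_\ell\mathbf 1\big)\Big]\circ\psi+O(\eta).
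\end{equation}
If $l\ge1$, the main term has norm at most $2/\sigma$. If $l=0$, its $w$-component has norm at most $\lambda+\frac1{20}$. Its $y$-component then has modulus at most $2(\frac1{10}+\frac1{10})$, by \eqref{net} and because $|\psi|\le\frac1{10}$ and $|\partial_x\partial_a^\alpha\gamma|\le1$.
\end{proof}

Fix a colour $i$, and translate the curve $\gamma^u$ by a new parameter $t$:
\[\gamma_0(a,t,x)=\gamma^u(a,x)+(t,0).\]
Given numbers $\mu_j\in\{2,\frac12\}$, choose inductively $P_j$ matching $\gamma_j(\cdot,0,\cdot)$, and put
\[\ell_j=(\mu_j,P_j),\qquad\gamma_{j+1}=\Gamma_{\ell_j}\gamma_j .\]
By \eqref{start} and Lemma~\ref{tame}, each $\gamma_j$ is defined for $(a,t)$ near $(a_0,0)$ and is tame at $t=0$.

If $r>d$, we shall take every $\mu_j$ equal to $2$, and the reader may set $N=0$ in all that follows. If $r=d$, tameness says nothing about $\partial_a^\alpha\gamma_j$ for $|\alpha|=d$. The next lemma, proved in the appendix, makes these derivatives small compared with the effect of $t$.

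\begin{lemm}\label{slow}
Let $r=d$ and $\eps>0$. There is $N$, independent of $a_0$ and $i$, such that for some choice of $\mu_0,\dots,\mu_{N-1}$ we have, at every point $(a_0,0,x)$,
\[|\partial_t\gamma_N^w|\le\partial_t\gamma_N^y\qquad\text{and}\qquad 1+\sum_{|\alpha|=d}|\partial_a^\alpha\gamma_N|\le\eps\,\partial_t\gamma_N^y .\]
\end{lemm}

\subsection{The connection}

\begin{prop}\label{connection}
For every $\eps\in(0,1)$ there are $N\ge0$ and $\delta_0,K>0$, with $N=0$ if $r>d$, such that the following holds for every $a_0\in I$ and every colour. There are steering letters $\ell_0,\ell_1,\dots$, expanding from $\ell_N$ on, and smooth functions $t,\xi,\omega$ on $\{|a-a_0|\le\delta_0\}$ with $C^{d+1}$-norms at most $K$, such that:
\begin{itemize}
\item[(i)] the orbit of $\big(\xi(a),\gamma^u(a,\xi(a))\big)+(0,t(a),0)$ follows $\ell_0\cdots\ell_{N-1}$ in the interior of the strips and ends at $\Sigma(a,\omega(a))$, where $\Sigma$ is given by the word $\ell_N\ell_{N+1}\cdots$;
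\item[(ii)] $\partial^\alpha t(a_0)=0$ for $|\alpha|<d$, and $\partial^\alpha t(a_0)=O(\eps)$ for $|\alpha|=d$.
\end{itemize}
\end{prop}

\begin{proof}
If $r=d$, take $N$ and $\mu_0,\dots,\mu_{N-1}$ from Lemma~\ref{slow}. In all cases put $\mu_j=2$ for $j\ge N$. By \eqref{start}, the map $\omega\mapsto\gamma_N^w(a,t,X(a,\omega))$ is a contraction. Let $\omega=\omega(a,t)$ be its fixed point, and put
\[\Delta(a,t)=\gamma_N^y(a,t,X(a,\omega))-Y(a,\omega).\]
When $\Delta=0$, the point $\Sigma(a,\omega)$ lies on the graph of $\gamma_N(a,t,\cdot)$.

\smallskip\noindent\emph{Step 1: the derivatives of $\Delta(\cdot,0)$ of order at most $d'$ vanish at $a_0$.}
Let $z_j=(x_j,v_j)$, $j\ge N$, be the orbit of $z_N=\Sigma(a,\omega(a,0))$, and put
\[\Delta_j(a)=\gamma_j(a,0,x_j(a))-v_j(a),\qquad\text{so that }\Delta_N(a)=(\Delta(a,0),0).\]
By tameness and Proposition~\ref{orbits}, the derivatives of $\Delta_j$ of order at most $d'$ at $a_0$ are bounded independently of $j$.

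Let $\tilde z$ be the point of the graph of $\gamma_j$ in $B_{\ell_j}$ with $f_a^x(\tilde z)=f_a^x(z_j)$. By \eqref{model}, this equality gives $|\tilde x-x_j|=O(\eta)|\tilde z-z_j|$. Since $|\partial_x\gamma_j|\le2$, it follows that $\tilde z-z_j=(0,\Delta_j)+O(\eta)|\Delta_j|$. Hence
\[\Delta_{j+1}=f_a^v(\tilde z)-f_a^v(z_j)=(2\Delta_j^y,\lambda\Delta_j^w)+O(\eta)|\Delta_j| .\]
By induction, on a neighbourhood of $a_0$ depending on $j$, we have $|\Delta_j^w|\le|\Delta_j^y|$ and
\[(3/2)^{j-N}|\Delta(a,0)|\le|\Delta_j(a)|\le3^{j-N}|\Delta(a,0)| .\]
Suppose that the first nonzero Taylor term of $\Delta(\cdot,0)$ at $a_0$ has degree $l\le d'$. By the upper bound, $\Delta_j$ has no term of lower degree. By the lower bound, its term of degree $l$ is unbounded as $j\to\infty$. This is a contradiction.

\smallskip\noindent\emph{Step 2: solving $\Delta=0$.}
Differentiate the definitions of $\omega$ and $\Delta$ at $(a_0,0)$ and use \eqref{start}. This gives
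\[\partial_t\Delta=\partial_t\gamma_N^y+O(\eta)|\partial_t\gamma_N^w|\ge\tfrac12\,\partial_t\gamma_N^y\ge\tfrac12 ,\]
by Lemma~\ref{slow} if $r=d$, and because $\partial_t\gamma_0=(1,0)$ if $r>d$. Now $\gamma_N$ comes from $\gamma_0$ by a fixed number of transforms, and the bounds on $\Sigma$ do not depend on the word. So $\Delta$ is defined on a neighbourhood of $(a_0,0)$ of uniform size, with uniform bounds on its derivatives of each order. The implicit function theorem gives a solution $t(a)$ of $\Delta(a,t)=0$ with $t(a_0)=0$. Put $\omega(a)=\omega(a,t(a))$. Let $\xi(a)$ be the abscissa of the point of the graph of $\gamma_0(a,t(a),\cdot)$ that is carried to $\Sigma(a,\omega(a))$ along $\ell_0\cdots\ell_{N-1}$. Then (i) holds, with uniform $\delta_0$ and $K$.

By Step 1, the derivatives of $t$ of order at most $d'$ vanish at $a_0$. This proves (ii) if $r>d$. If $r=d=|\alpha|$, it gives $\partial^\alpha t(a_0)=-\partial_a^\alpha\Delta/\partial_t\Delta$. Here $\partial_a^\alpha\Delta=O(1+|\partial_a^\alpha\gamma_N|)$, because $\partial_a^\alpha\gamma_N$ enters linearly, the other derivatives of $\gamma_N$ that occur are low, and those of $\Sigma$ are controlled. By Lemma~\ref{slow}, the quotient is $O(\eps)$.
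\end{proof}

\section{Creation of a sink with a prescribed multiplier}\label{sec:sinks}

\begin{prop}\label{sink}
Let $\eps\in(0,1)$, and let $\delta>0$ be small enough in terms of $f$ and $\eps$. Let $a_0\in I$, $Q=\{|a-a_0|\le\delta\}$, $T_0\ge1$, and let $i$ be a colour. There is a smooth family of maps $(\rho_a)_{a\in Q}$ from the strips to $\R^n$ such that:
\begin{itemize}
\item[(i)] $\rho_a$ is affine on $B_{\lgate_i}$ and on $B_{\lf_i}$, and zero on the other strips;
\item[(ii)] the coefficients of $\partial_a^\alpha\rho_a$ are $O(\eps\delta^{d-|\alpha|})$ for $|\alpha|\le d$;
\item[(iii)] for every $a\in Q$, the map $f_a+\rho_a$ has a sink of period greater than $T_0$, which lies in the interior of the strips and visits no gate or fold of another colour.
\end{itemize}
\end{prop}

\begin{proof}
We use the objects given by Proposition~\ref{connection}. For $\delta\le\min(\delta_0,\eps/K)$, Taylor's formula gives
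\begin{equation}\label{small}
\partial^\alpha t=O(\eps\delta^{d-|\alpha|})\quad\text{on }Q,\qquad|\alpha|\le d .
\end{equation}
The integer $m$ below is chosen last, and is large.

\smallskip\noindent\emph{Step 1: a periodic orbit.}
For $a\in Q$ and $|c|\le1/\sigma$, take the orbit $(m)$ of Proposition~\ref{orbits} for the word $\ell_N\ell_{N+1}\cdots$ and the data $(a,\xi(a),\omega(a),c)$. Its first point tends to $\Sigma(a,\omega(a))$. As $f_a$ embeds each strip, we can extend it backwards by $N$ points, which tend in $C^\infty$ to those of Proposition~\ref{connection}(i). The extended orbit follows the word
\[\ell_0\cdots\ell_{N+m-1}\ \lf_i\ \ls^{m-1}\lgate_i,\qquad\text{of length }T=N+2m+1 .\]
Let $J(a,c)$ be its first point minus its end point. Then
\begin{equation}\label{jump}
J(a,c)\longrightarrow(0,t(a),0)\quad\text{in $C^\infty$ as }m\to\infty .
\end{equation}
The gate is visited once. So adding the constant $J(a,c)$ to $f_a$ on $B_{\lgate_i}$ makes this orbit periodic, of least period $T$, and does not change the differential. Number its points $z_j(a,c)$, $j\in\Z/T\Z$, with $z_0$ in the fold. Their derivatives are bounded independently of $j$ and $m$, and $\partial_cz_j=O(1)$.

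\smallskip\noindent\emph{Step 2: an eigenvector.}
Put $\kappa_j=\frac18$ at the $m$ dissipative letters and $\kappa_j=4$ at the others. We look for vectors $\zeta_j\in\R^n$ with
\begin{equation}\label{eigen}
\zeta_0^x=1,\qquad Df_a(z_j)\,\zeta_j=\kappa_j\,\zeta_{j+1}\quad(j\in\Z/T\Z).
\end{equation}
Set aside the $x$-component of the equation for $j=0$. Let $\mu$ denote the number $\mu_\ell$ of the strip containing $z_j$. Up to terms linear in $De_a(z_j)\zeta_j$, the other equations read
\[
\begin{array}{llll}
j\ne0:&\zeta_j^x=(\kappa_j/\sigma)\,\zeta_{j+1}^x,&\zeta_{j+1}^y=(\mu/\kappa_j)\,\zeta_j^y,&\zeta_{j+1}^w=(\lambda/\kappa_j)\,\zeta_j^w;\\[2pt]
j=0:&\zeta_0^x=1,&\zeta_1^y=\zeta_0^x/4,&\zeta_1^w=(\lambda/4)\,\zeta_0^w .
\end{array}
\]
The coefficients of the unknowns on the right are at most $\frac12$ and do not depend on $(a,c)$. So Lemma~\ref{contraction} applies on the ball of radius $2$. It gives a solution whose derivatives in $(a,c)$ are bounded independently of $m$. Without the terms in $De$, the solution would be constant in $(a,c)$, with $|\zeta_1^x|,|\zeta_0^y|\le2^{-m}$. Hence the defect in the equation that we set aside is
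\begin{align*}
\tau(a,c):=\big(Df_a(z_0)\zeta_0-4\zeta_1\big)^x&=2c-2\zeta_0^y-4\zeta_1^x+\big(De_a(z_0)\zeta_0\big)^x\\
&=2c+O(\eta+2^{-m}).
\end{align*}
In particular $\tau(a,\cdot)$ changes sign on $[-1/\sigma,1/\sigma]$.

\smallskip\noindent\emph{Step 3: the choice of $c$.}
If $r\ge2$, then $D^2e=O(\eta)$ and $\partial_cz_j=O(1)$, so Lemma~\ref{contraction} gives $\partial_c\zeta_j=O(\eta)$ and $\partial_c\tau=2+O(\eta)$. Thus $\tau(a,\cdot)$ has a unique zero $c(a)$, whose derivatives are bounded independently of $m$.

If $r=1$, then $d=N=0$. Let $c(a)$ be a constant $c$ with $\tau(a_0,c)=0$. By Propositions~\ref{orbits} and~\ref{connection}, the bound on $\partial_a\tau$ does not depend on $m$, $a_0$ or $\delta$. So $|\tau(a,c)|\le\eps$ on $Q$ if $\delta$ is small.

In both cases put
\[\rho_a=J(a,c(a))\ \text{ on }B_{\lgate_i},\qquad \rho_a(z)=-\tau(a,c(a))\cdot\big(x-\theta_{\lf_i}-c(a),\,0,\,0\big)\ \text{ on }B_{\lf_i}.\]
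The second map is zero unless $r=1$. Properties (i) and (ii) follow from \eqref{small} and \eqref{jump}. Moreover $\rho_a(z_0)=0$ and $D\rho_a(z_0)\zeta_0=(-\tau,0,0)$. So $(z_j)$ is a periodic orbit of $f_a+\rho_a$, and all of \eqref{eigen} holds for this map.

\smallskip\noindent\emph{Step 4: the orbit is a sink.}
Let $R=D(f_a+\rho_a)^T(z_0)$ be the differential of the $T$-th iterate. By \eqref{eigen}, it has the eigenvalue
\[\Lambda=\prod_j\kappa_j=4^{N+1}\,2^{-m}.\]
By \eqref{model}, the second exterior power of the differential has Euclidean norm at most $3\sigma$ on a steering strip, at most $2\sigma\lambda=2\sigma^{-2}$ on a dissipative strip, and $O(1)$ on a fold. If $\Lambda'$ is any of the other $n-1$ eigenvalues of $R$, then $\Lambda\Lambda'$ is an eigenvalue of $\wedge^2R$. Therefore
\[|\Lambda'|\le\|{\wedge^2}R\|/\Lambda=O\big((3\sigma)^N(12/\sigma)^m\big).\]
For large $m$, all the eigenvalues have modulus less than $1$, and $T>T_0$.
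\end{proof}

\section{Proof of Theorems \ref{A}, \ref{B} and \ref{C}}\label{sec:proof}

\paragraph{Placing the model in the manifold}
We use the disc theorem of Palais and Cerf \cite[Ch.~8, Thm.~3.1]{Hi76}: two orientation-preserving smooth embeddings of the closed $n$-ball in a connected oriented $n$-manifold without boundary differ by a compactly supported diffeomorphism of the manifold. For $n\ge2$, removing a ball leaves the manifold connected. So, by induction, the same holds for two finite families of embeddings, each with disjoint images.

Identify $\R^n$ with an open ball in the interior of $M$. Let $B_\ell'$ be the strip $B_\ell$ with the range of $y$ enlarged to $[-2H,2H]$. Choose disjoint smooth closed balls $\tilde B_\ell$ that are small neighbourhoods of the $B_\ell'$, and smooth functions $\varphi_\ell$ supported in their interiors and equal to $1$ near $B_\ell'$. Let $G_\ell$ be the orientation-preserving embedding of $\tilde B_\ell$ given by \eqref{model} with $P_\ell$ replaced by $0$. In each setting there is a smooth map $G$ of the required kind equal to $G_\ell$ near every $B_\ell'$.
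\begin{itemize}
\item \emph{Surface maps.} Take $G=\sum_\ell\varphi_\ell G_\ell$, extended by the constant $0\in\R^2\subset M$.
\item \emph{Diffeomorphisms.} As $n\ge3$, the images $G_\ell(\tilde B_\ell)$ are disjoint, since $|w-\theta_\ell\mathbf 1|\le2\lambda H\le2/\sigma$ on them. Apply the disc theorem in $\R^n$ and extend by the identity.
\item \emph{Local diffeomorphisms of $M=\A$.} Take the ball $\R^2$ inside $\mathbb S^1\times(-\frac12,\frac12)$. Let $\pi(\vartheta,h)=(p\vartheta,h/2)$, where $p$ is the number of letters. Over the ball, $\pi$ has $p$ inverse branches $\pi_\ell^{-1}$ with disjoint images. The disc theorem extends the maps $\pi_\ell^{-1}\circ G_\ell$ to a diffeomorphism $G'$ of $\A$. Take $G=\pi\circ G'$.
\end{itemize}
Let $\Theta_a$ be the time-one map of the vector field $-\sum_\ell P_\ell(a)\varphi_\ell\,\partial_y$, summed over the steering letters. The smooth family $G\circ\Theta_a$ equals $F_a$ near the strips and is constant for large $a$. Let $\hat U$ be a small open neighbourhood of it. Then its members map every $\tilde B_\ell$ into $\R^n$ and satisfy the inequalities in \eqref{hyp}. All the perturbations below are supported in $[-3,3]^k\times\bigcup_\ell\tilde B_\ell$ and are added in the chart $\R^n$. Being $C^1$-small, they preserve the class of diffeomorphisms and that of local diffeomorphisms.

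\paragraph{A new sink at every parameter}
Let $(f_a)_a\in\hat U$ and $T_0\ge1$. We claim that an arbitrarily small perturbation has a sink of period greater than $T_0$ at every $a\in I$.

After a convolution and a cut-off, we may assume that \eqref{hyp} holds. Fix a smooth function $\chi$ supported in $(-1,1)^k$ and equal to $1$ on $[-\frac12,\frac12]^k$. Given $\eps$, take $\delta$ as in Proposition~\ref{sink}, with $1/\delta$ an integer. Give each $a_0\in I\cap\delta\Z^k$ the colour $a_0/\delta\bmod2$, and let $\rho^{a_0}$ be the perturbation provided by that proposition. Extend its affine pieces to the balls $\tilde B_\ell$, and multiply them by $\varphi_\ell$. Put
\[\tilde f_a=f_a+\sum_{a_0\in I\cap\delta\Z^k}\chi\Big(\frac{a-a_0}{\delta}\Big)\,\rho_a^{a_0}.\]
Terms of the same colour have disjoint supports in $a$. By Proposition~\ref{sink}(ii) and Leibniz' rule, for $|\alpha|\le d$ and every $\beta$ we have $|\partial_a^\alpha\partial_z^\beta(\tilde f-f)|\le C_\beta\,\eps$, with $C_\beta$ independent of $\eps$ and $\delta$. So $\tilde f\to f$ as $\eps\to0$, also when $r=\infty$.

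Every $a\in I$ is within $\delta/2$ of some lattice point $a_0$. Then $\tilde f_a=f_a+\rho_a^{a_0}$ on all the strips, except the gates and folds whose colour is not that of $a_0$. By Proposition~\ref{sink}(iii), $\tilde f_a$ has a sink of period greater than $T_0$. This proves the claim.

\paragraph{Conclusion}
Let $\hat V_q$ be the set of families of $\hat U$ with at least $q$ sinks at every $a\in I$. Sinks persist and $I$ is compact. So each member of $\hat V_q$ has a neighbourhood in which, for some $T_0$, every family has $q$ sinks of period at most $T_0$ at every $a\in I$. Thus $\hat V_q$ is open, and by the claim $\hat V_{q+1}$ is dense in $\hat V_q$. As $\hat V_0=\hat U$, the set $\bigcap_q\hat V_q$ is residual in $\hat U$. This proves Theorems~\ref{A} and~\ref{B} and the first assertion of Theorem~\ref{C}.

The set $\hat U_q$ is open for the same reason, and it contains $\hat V_q$. Given $f\in\hat U$, approximate it as above by $\tilde f\in\hat V_q$. The family
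\[f_a+(1-\chi(qa))(\tilde f_a-f_a)\]
tends to $f$ with $\tilde f$, equals $f_0$ at $a=0$, and lies in $\hat U_q$. So $\hat U_q$ is dense in every slice. Finally, if a map $g$ of $\A$ is close to $f_0$, then the family $f_a+\chi(a)(g-f_0)$ lies in $\hat U$ and equals $g$ at $a=0$. Hence $U$ is open. \qed

\appendix
\section{Proof of Lemma \ref{slow}: the case $r=d$}

We let $\partial_t\gamma_j$ grow only linearly in $j$. Measured against it, the correction made by $P_j$ has size about $1/j$. These corrections tend to zero and their sum diverges. As in Riemann's rearrangement theorem, they can therefore cancel any quantity.

Here $r=d\ge2$. The low derivatives are those of total order at most $d$, except the $\partial_a^\alpha$ with $|\alpha|=d$. Fix such an $\alpha$, and consider the functions of $x\in[-1,1]$
\[\nu_j=\partial_t\gamma_j(a_0,0,\cdot),\qquad u_j=\partial_a^\alpha\gamma_j(a_0,0,\cdot).\]
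Constants $K,K_1$ may depend on $f$, but not on $a_0$, $j$ or the letters.

\paragraph{The recursion}
Differentiating $\gamma_{j+1}\big(a,t,f_a^x(x,\gamma_j)\big)=f_a^v(x,\gamma_j)$ gives
\begin{equation}\label{rec}
\nu_{j+1}=\mathcal A_j\nu_j,\qquad u_{j+1}=\mathcal A_ju_j-\big(\mu_j\,\partial^\alpha P_j(a_0),\,0\big)+b_j .
\end{equation}
Here $\mathcal A_jg=A_j\cdot(g\circ\psi_j)$, where $\psi_j$ is the inverse used to define $\gamma_{j+1}$, and
\[A_j=\partial_vf^v-\partial_x\gamma_{j+1}\,\partial_vf^x,\]
with the derivatives of $f$ taken at $(\psi_j,\gamma_j\circ\psi_j)$. As $d\ge2$, the matrix $A_j$ is $O(\eta)$-close in $C^1$ to $\diag(\mu_j,\lambda,\dots,\lambda)$. The remainder $b_j$ is a polynomial in low derivatives of $\gamma_j,\gamma_{j+1}$ and controlled derivatives of $e$, with one of the latter in each monomial. So $b_j=O(\eta)$.

We also have $|b_j'|\le K$. Indeed, the only new factors in $b_j'$ are derivatives of $e$ of order $d+1$, and derivatives $\partial_a^\beta\partial_x^l$ of $\gamma_j,\gamma_{j+1}$ with $|\beta|+l=d+1$ and $l\ge2$. Let $S_j$ be the supremum of the latter for $\gamma_j$. Repeat the computation of \eqref{chain} for these derivatives. It involves at most $d-1$ differentiations in $a$, and the derivatives of order $d+1$ enter linearly. It gives $S_{j+1}\le(2\sigma^{-2}+O(\eta))S_j+K$, so the $S_j$ are bounded.

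\paragraph{Oscillation}
For $g\in C^1([-1,1],\R^{n-1})$, put $\bar g=g^y(0)$ and $[g]=\max(\sup|g^w|,\sup|g'|)$. Then $\sup|g|\le|\bar g|+[g]$. Since $|\psi_j|\le\frac1{10}$ and $\psi_j'=1/\sigma+O(\eta)$,
\[[\mathcal A_jg]\le\tfrac1{50}[g]+O(\eta)\sup|g|,\qquad\big|\overline{\mathcal A_jg}-\mu_j\bar g\big|\le\tfrac{\mu_j}{10}[g]+O(\eta)\sup|g| .\]
So $V(g)=4[g]-|\bar g|$ satisfies $V(\mathcal A_jg)\le[g]-\frac14|\bar g|=\frac14V(g)$. We have $\nu_0=(1,0)$, and the added terms in \eqref{rec} are bounded in $C^1$. Hence
\begin{equation}\label{osc}
4[\nu_j]\le|\bar\nu_j|,\qquad4[u_j]\le|\bar u_j|+K_1 .
\end{equation}
It follows that $\bar\nu_j>0$, that $\bar\nu_{j+1}/(\mu_j\bar\nu_j)\in[0.9,1.1]$, and that
\begin{equation}\label{nu}
\tfrac12\bar\nu_j\le\nu_j^y-|\nu_j^w|\le\nu_j^y+|\nu_j^w|\le\tfrac32\bar\nu_j .
\end{equation}
Now choose $\mu_j=2$ if $\bar\nu_j\le j+2$, and $\mu_j=\frac12$ otherwise. This choice does not depend on $\alpha$. The ratio $\bar\nu_j/(j+2)$ starts at $\frac12$. It is multiplied by a factor in $[1,3]$ when it is at most $1$, and by a factor in $[\frac14,1]$ otherwise. Thus
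\[(j+2)/4\le\bar\nu_j\le3(j+2).\]

\paragraph{Cancellation}
Let $\mathcal C$ be the convex cone of functions $g$ with $|g^w|\le g^y$ everywhere. It is preserved by $\mathcal A_j$. It contains $\nu_j$, and every $g$ with $\bar g\ge2[g]$. Let $h_j$ be the least $h\ge0$ such that $h\nu_j-u_j\in\mathcal C$; note that $h_0\le K$. By \eqref{rec}, we have $h_{j+1}\le\max(0,h_j+s)$ for every real $s$ such that
\begin{equation}\label{push}
s\,\nu_{j+1}+\big(\mu_j\,\partial^\alpha P_j(a_0),\,0\big)-b_j\in\mathcal C .
\end{equation}

If $\bar u_j\ge1$, then $\mu_j\partial^\alpha P_j(a_0)\ge0.45$, because $P_j$ matches $\gamma_j$. By \eqref{nu}, condition \eqref{push} then holds for $s=-1/(4\bar\nu_{j+1})$.

If $\bar u_j<1$, put $g=(K_1+3)\nu_j/\bar\nu_j-u_j$. Then $\bar g\ge K_1+2$ and $|\bar u_j|\le2-\bar u_j$, so \eqref{osc} gives $4[g]\le\bar g+K_1+2\le2\bar g$. Hence $g\in\mathcal C$ and $h_j\le(K_1+3)/\bar\nu_j$. Moreover \eqref{push} holds for $s=5/\bar\nu_{j+1}$, since $|\mu_j\partial^\alpha P_j(a_0)|\le2.2$.

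In both cases,
\[h_{j+1}\le\max\Big(\frac K{j+2},\ h_j-\frac1{12(j+3)}\Big).\]
The harmonic series diverges, so $h_j\to0$, at a rate that depends only on $K$. The same argument applies to $-u_j$. If both $h\nu_j-u_j$ and $h\nu_j+u_j$ lie in $\mathcal C$, then $|u_j|\le h\nu_j^y$. Therefore $|u_j|/\nu_j^y\to0$ and $\nu_j^y\to\infty$, uniformly in $x$, $\alpha$, $a_0$ and the colour. Together with \eqref{nu}, this proves the lemma for every large $N$. \qed

\end{document}
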